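\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Zero cycles on isotropic flag varieties}
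\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the variety of flags of isotropic ideals, of reduced
dimensions $k_1<\dots<k_r$, in a central simple algebra with
involution. For each type of involution we determine exactly which
sequences $k_1,\dots,k_r$ force the Chow group $A_0(X)$ of zero cycles
of degree $0$ to vanish. In particular, $A_0(V_k(A,\sigma))=0$ for all
symplectic involutions if and only if $k$ is odd or $k\le 6$, and for
all unitary involutions if and only if $k\le 2$. The symplectic case
$k=2$ settles a problem left open by Krashen, who treated algebras of
index at most $4$.
\end{abstract}

\maketitle

\section{Introduction}

On a quadric, two zero cycles of the same degree are always rationally
equivalent, by a theorem of Swan \cite{Swan} and Karpenko. Panin
\cite{Pan} proved the same for Severi-Brauer varieties. It is natural
to ask which other projective homogeneous varieties $X$ have this
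property, that is, when the kernel $A_0(X)$ of the degree map on
$CH_0(X)$ is trivial.

We consider this question for the variety
$V_{k_1,\dots,k_r}(A,\sigma)$ of flags of isotropic right ideals, of
reduced dimensions $0<k_1<\dots<k_r$, in a central simple algebra $A$
with involution $\sigma$. Here $2k_r\le\deg A$. For orthogonal
involutions we require that this inequality be strict and that the
characteristic not be $2$.

Krashen proved that $A_0(V_1(A,\sigma))=0$ for orthogonal $\sigma$
\cite[Theorem 8.8]{Kra}. For symplectic $\sigma$ he proved that
$A_0(V_2(A,\sigma))=0$ when $\ind A\le4$ and the characteristic is not
$2$ \cite[Theorem 8.13]{Kra}, and he left larger indices open. We
remove both hypotheses and find all flag types for which such a
theorem holds.

\begin{Thm}\label{main}
Fix a type of involution and integers $0<k_1<\dots<k_r$. The group
$A_0(V_{k_1,\dots,k_r}(A,\sigma))$ is trivial for all fields and all
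$(A,\sigma)$ of that type if and only if:
\begin{enumerate}
\item in the symplectic case, either some $k_i$ is odd, or $k_1<8$ and
$k_r\le 8$;
\item in the unitary case, $k_r\le 2$;
\item in the orthogonal case, $k_r=1$.
\end{enumerate}
\end{Thm}

Thus, for a symplectic involution, $A_0$ vanishes on $V_2$, $V_4$ and
$V_6$ in every index and characteristic, while it can be nonzero on
$V_8, V_{10}, V_{12},\dots$. Part (3) is not new, and is included to
complete the list. It follows from Krashen's theorem and an example of
Vishik \cite[Proposition 1.1]{Kra}, which rests on work of Karpenko
and Merkurjev.

The symplectic case depends on the following result about the
Severi-Brauer flag varieties $V_{k_1,\dots,k_r}(A)$.

\begin{Thm}\label{mainSB}
Let $A$ be a central simple algebra whose exponent is not divisible by
$4$. If $\gcd(k_1,\dots,k_r,\ind A)$ divides $4$, then
$A_0(V_{k_1,\dots,k_r}(A))=0$. On the other hand, for every
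$k=2^n\ge8$ there is a division algebra $A$ of exponent $2$ and degree
$2k$ with $A_0(V_k(A))\ne0$.
\end{Thm}

When the greatest common divisor is $1$ or $2$, the vanishing is due
to Panin, Krashen \cite[Theorem 7.3]{Kra}, and Chernousov and
Merkurjev \cite{CM}. When it is $4$, C-Ramachandran and Hogadi
\cite{CRH} recently showed that the group is killed by $2$. Other
bounds on the torsion are given in \cite{KraTor}. The paper \cite{CM}
also treats orthogonal involution varieties in all characteristics,
and many varieties of exceptional type. For a unitary involution on a
split algebra, $A_0(V_1(A,\sigma))=0$ by \cite[Corollary 3.4]{KraU}.

Following \cite{Kra} and \cite{CM}, we represent zero cycles by
\'etale algebras and move these in rational families. The additional
tool, introduced in section \ref{cycles}, is the operation taking an
\'etale algebra to its algebra of unordered pairs. It reduces the
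vanishing statements for arbitrary index to statements about quadratic
points and algebras of degree at most $8$. These are proved in
sections \ref{sb} and \ref{inv}. In section \ref{examples} we
construct the counterexamples, by twisting with a generic torsor under
an elementary abelian $2$-group and studying fixed points on curves.
Section \ref{proofs} assembles the two theorems.

The classification is by flag type, uniformly in the algebra. For the
types where vanishing fails, we do not determine every degree and
index in which it fails. For example, the symplectic $V_8$ has trivial
$A_0$ in index at most $4$ and can have nontrivial $A_0$ in index
$16$, but we do not decide index $8$.

\section{Preliminaries and notation}\label{notation}

\begin{Lem}\label{lift}
It suffices to prove the vanishing statements for symplectic, unitary
and Severi-Brauer flag varieties in characteristic $0$.
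\end{Lem}
\begin{proof}
Let $R$ be a complete discrete valuation ring of characteristic $0$
whose residue field is the ground field. The algebra, with its
involution if there is one, lifts to $R$, because the automorphism
group scheme of the split form is smooth. Since idempotents lift, the
index and exponent of the generic fiber divide those of $A$. The flag
variety $X$ then lifts to a smooth projective $R$-scheme. Every closed
point of $X$ is the special fiber of a finite flat subscheme, cut out
by lifts of a regular system of parameters. So the specialization map
on $CH_0$ is surjective, and it preserves degrees.
\end{proof}

From now on the ground field $F$ has characteristic $0$. The index
$\ind X$ of a variety is the greatest common divisor of the degrees of
its closed points. A field is \emph{$p$-special} if all its finite
extensions have $p$-power degree. Passing to a $p$-special closure of
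$F$ (the fixed field of a Sylow subgroup of the absolute Galois group)
preserves the $p$-part of the index and is injective on $p$-primary
torsion in $CH_0$.

\begin{Def}
A smooth projective geometrically integral variety $X$ is
\emph{admissible} if $X_E$ is rational for every field extension $E/F$
with $X(E)\neq\emptyset$.
\end{Def}

Projective homogeneous varieties, their products and their Weil
restrictions are admissible. If $X$ is admissible and
$X(E)\ne\emptyset$, then $A_0(X_E)=0$ by birational invariance. Hence
$\ind X$ kills $A_0(X)$. If $K/F$ is quadratic and $X(K)\ne\emptyset$,
then the pairs $(x,\bar x)$ of conjugate $K$-points are dense in
$(X\times X)_{\ov F}$, since $R_{K/F}X_K$ is rational.

Our reference for involutions is \cite{KMRT}. Until section
\ref{examples}, $(A,\sigma)$ is symplectic or unitary, and we put
\[
e=2\ \text{ in the symplectic case},\qquad e=1\ \text{ in the unitary case}.
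\]
In the unitary case the center $Z$ of $A$ is a quadratic \'etale
$F$-algebra, possibly split. Every algebra Brauer equivalent to $A$
whose degree is divisible by $e$ has an involution of the same type.
For a field or \'etale algebra $L$ over $F$, we write $\ind A_L\mid d$
if every simple factor of $A\otimes_FL$ has index dividing $d$.

Let $V_d(A)$ be the variety of right ideals of reduced dimension $d$,
Weil restricted from $Z$ to $F$ in the unitary case. Put
$Y_d=V_d(M_{d+1}(A))$. Then
\[
Y_d(L)\ne\emptyset \iff \ind A_L\mid d .
\]
If $Y_d$ has a point over a quadratic \'etale $L$-algebra, then
$Y_{2d}$ has a point over $L$. A right ideal contains ideals of all
smaller reduced dimensions divisible by the index. Therefore
$V_{k_1,\dots,k_r}(A,\sigma)$ has points over the same fields as
\begin{equation}\label{flag}
V_{k_r}(A,\sigma)\times Y_d,\qquad d=\gcd(k_1,\dots,k_r,\ind A).
\end{equation}

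An element $s$ of the space $\Sym(A,\sigma)$ of symmetric elements has
reduced characteristic polynomial $p_s^e$, where $p_s\in F[t]$ is
monic and $p_s(s)=0$. We call $s$ \emph{separable} if $p_s$ is. This
is a nonempty open condition. The eigenspaces of a separable element
define a point of $V_e(A)$ over $F[s]$.

\begin{Lem}\label{symmetrize}
Let $x\in A$ be semisimple with reduced characteristic polynomial
$p^e$, where $p\in F[t]$. Then $u\sigma(x)=xu$ for some invertible
$u\in\Sym(A,\sigma)$. Equivalently, $u^{-1}x\in\Sym(A,\sigma)$, or $x$
is symmetric for the involution $\Int(u)\circ\sigma$, which has the
same type as $\sigma$.
\end{Lem}
\begin{proof}
The equation is linear in $u$, so we may assume $F$ algebraically
closed. In the symplectic case the eigenspaces of $x$ have even
dimension, and we take an alternating form for which they are
orthogonal. In the unitary case the two components of $x$ are
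conjugate matrices.
\end{proof}

Suppose $(D,\theta)$ has degree $2e$. The constant term of $p_y$ is a
nondegenerate quadratic form $\nu(y)$ on $\Sym(D,\theta)$, a space of
dimension $2e+2$. In the symplectic case it is an Albert form of $D$.
Write $p_y=t^2-T(y)t+\nu(y)$ and $y^*=T(y)-y$. The symmetric elements
in an ideal $P\in V_e(D)$ form a line $Fy$, and $P\mapsto Fy^*$
identifies $V_e(D)$ with the quadric $\nu=0$. Two ideals are
complementary exactly when the corresponding points are not
orthogonal. For $\nu(y)=0$ one has $ysy=\nu(y^*,s)y$, where
$\nu(\ ,\ )$ is the polar form. So the variety
\begin{equation}\label{section}
Q(s)=\{P\in V_e(D)\mid \theta(P)sP=0\}
\end{equation}
of ideals isotropic for the hermitian form $\langle s\rangle$ is the
section of the quadric by $s^\perp$. These facts are checked after
splitting $D$, where one finds the Segre and Pl\"ucker quadrics; see
also \cite[\S15.C, \S16.A]{KMRT}.

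\section{Cycles and \'etale algebras}\label{cycles}

Let $X$ be admissible and let $L$ be an \'etale $F$-algebra with a
point $x\in X(L)$. The class $x_*[\Spec L]\in CH_0(X)$ does not depend
on $x$. We denote it by $[L]$ or $[L]_X$. If $M$ is an \'etale
$L$-algebra of rank $n$, then $[M]=n[L]$. Every effective class has
the form $[L]$, so $A_0(X)=0$ if and only if $[L]$ depends only on
$\dim_FL$. The next three lemmas are variants of tools from \cite{Kra}
and \cite{CM}.

\begin{Lem}\label{corr}
Let $Y$ be a smooth projective variety and let $X$ be admissible.
Suppose that $A_0(X_E)=0$ and $\ind X_E\mid n$ for every field $E$
with $Y(E)\ne\emptyset$. Then there is a homomorphism
$\gamma:CH_0(Y)\to CH_0(X)$ such that $\gamma(y_*[\Spec L])=[M]_X$
whenever $y\in Y(L)$ and $M$ is an \'etale $L$-algebra of rank $n$
with $X(M)\ne\emptyset$.
\end{Lem}
\begin{proof}
Take the closure in $Y\times X$ of a zero cycle of degree $n$ on
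$X_{F(Y)}$. This correspondence acts on $CH_0$ over each finite
extension of $F$. It commutes with norms and multiplies degrees by
$n$. We may assume that $L$ is a field, and then $X_L$ has only one
class of degree $n$.
\end{proof}

In particular, suppose that $X$ and $Y$ are admissible and that $X$
has a point whenever $Y$ does. Then $[L]_Y\mapsto[L]_X$ is a
homomorphism. Admissible varieties with points over the same fields
therefore have the same groups $CH_0$ and $A_0$.

\begin{Lem}\label{family}
Let $U$ be a nonempty open subset of a smooth projective rational
variety $T$. Let $\cF\to U$ be proper, and let $f:\cF\to X$ be a
morphism to a smooth projective variety. Suppose the generic fiber of
$\cF$ has a zero cycle of degree $n$. Then there is a class
$\zeta\in CH_0(X)$ of degree $n$ which lies in $f_*CH_0(\cF_u)$ for
every $u\in U(F)$. If $\cF\to U$ is finite \'etale, then $f_*[\cF_u]$
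is independent of $u\in U(F)$.
\end{Lem}
\begin{proof}
Let $\Gamma$ be the closure in $\cF$ of the given cycle. In the finite
\'etale case take $\Gamma=[\cF]$. Push $\Gamma$ forward to $U\times X$
and extend it to $T\times X$. The resulting correspondence sends $[u]$
to $f_*(u^!\Gamma)$, and all rational points of $T$ are rationally
equivalent.
\end{proof}

\begin{Lem}\label{quadratic}
Let $X$ be admissible, with index a power of $2$. Suppose that for
every $2$-special field $E\supset F$ with $X(E)=\emptyset$, there is a
quadratic extension $K/E$ with $X(K)\ne\emptyset$, and all such $K$
have the same class in $CH_0(X_E)$. Then $\ind X\mid2$ and $A_0(X)=0$.
\end{Lem}
\begin{proof}
We may assume that $F$ is $2$-special and $X(F)=\emptyset$. Fix a
quadratic extension $K_0/F$ with $X(K_0)\ne\emptyset$. A finite
extension $L/F$ with $X(L)\ne\emptyset$ is a tower of quadratic
extensions. Let $K/E$ be the step at which $X$ acquires a point. Then
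$[K]=[K_0\otimes E]$ in $CH_0(X_E)$. Taking norms, we see that $[K]$,
and hence $[L]$, is a multiple of $[K_0]$ in $CH_0(X)$.
\end{proof}

For an \'etale algebra $L$, let $\Lambda L$ be the \'etale algebra
whose geometric points are the unordered pairs of distinct geometric
points of $\Spec L$. Let $\widetilde\Lambda L$ be the algebra of
ordered pairs of distinct points. It has rank $2$ over $\Lambda L$ and
rank $\dim_F L-1$ over $L$. If $Y_d(L)\ne\emptyset$, it follows that
$Y_{2d}(\Lambda L)\ne\emptyset$.

\begin{Prop}\label{pairs}
If $[L]=[L']$ in $CH_0(Y_d)$, then $[\Lambda L]=[\Lambda L']$ in
$CH_0(Y_{2d})$.
\end{Prop}
\begin{proof}
Put $Y=Y_d$ and let $\pi:Y\times Y\to S^2Y$ be the quotient map. For
an effective zero cycle $z$, written geometrically as $y_1+\dots+y_N$,
put $\lambda(z)=\sum_{i<j}\pi(y_i,y_j)$. This operation is given by a
morphism $S^NY\to S^{\binom N2}(S^2Y)$, and
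\[
\lambda(z+w)=\lambda(z)+\pi_*(z\times w)+\lambda(w).
\]
Suppose $z$ and $z'$ are effective and rationally equivalent. Then
$z+w_\infty=z'+w_0$, where $w_0,w_\infty$ are two values of a morphism
from $\bP^1$ to a symmetric power of $Y$. (Push forward the fibers of
the functions which give the equivalence.) We have $w_0\sim w_\infty$
and $\lambda(w_0)\sim\lambda(w_\infty)$. The displayed formula now
gives $\lambda(z)\sim\lambda(z')$.

The Hilbert scheme $Y^{[2]}$ is smooth and projective. The map
$Y^{[2]}\to S^2Y$ is an isomorphism off the diagonal and, on reduced
schemes, a projective bundle over the diagonal. So it is surjective on
points over every field, and it induces an isomorphism on $CH_0$ by
\cite[Example 1.8.1]{Ful}. Lemma \ref{corr}, applied to $Y^{[2]}$ and
$Y_{2d}$ with $n=1$, gives a homomorphism
$CH_0(S^2Y)\to CH_0(Y_{2d})$. If $z$ is the image of $\Spec L$, then
$\lambda(z)$ is the image of $\Spec\Lambda L$, and this homomorphism
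sends it to $[\Lambda L]$.
\end{proof}

\begin{Cor}\label{reduce}
Let $X$ be admissible. Suppose that:
\begin{enumerate}
\item $A_0(Y_d)=0$;
\item $\ind A_E\mid d$ for every field $E$ with $X(E)\ne\emptyset$;
\item $A_0(X_E)=0$ and $\ind X_E\mid 2$ for every field $E$ with
$\ind A_E\mid 2d$.
\end{enumerate}
Then $A_0(X)=0$.
\end{Cor}
\begin{proof}
Let $\gamma:CH_0(Y_{2d})\to CH_0(X)$ be given by lemma \ref{corr} with
$n=2$. If $X(L)\ne\emptyset$ and $\dim_FL=r$, then
\[
\gamma[\Lambda L]=[\widetilde\Lambda L]_X=(r-1)[L]_X .
\]
By (1), (2) and proposition \ref{pairs}, the left side depends only on
$r$. So for two such algebras $L,L'$ of dimension $r$, the class
$[L]-[L']$ is killed by $r-1$. Comparing $L\times L$ with
$L\times L'$ shows that it is also killed by $2r-1$. Hence it is zero.
\end{proof}

\section{Severi-Brauer varieties}\label{sb}

\begin{Thm}\label{Y}
For every $(A,\sigma)$ we have $A_0(Y_e)=0$ and $A_0(Y_{2e})=0$.
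\end{Thm}

The first assertion is proved by the method of
\cite[Theorem 6.7]{Kra}, which is attributed there to Saltman.

\begin{Lem}\label{Ye}
$A_0(Y_e)=0$.
\end{Lem}
\begin{proof}
Let $L$ be \'etale of dimension $r$ with $\ind A_L\mid e$. There is an
$A_L$-module of reduced dimension $e$. Its algebra $A'$ of
$A$-endomorphisms is the algebra of degree $er$ in the Brauer class of
$A$. It contains $L$, and a generator $x$ of $L$ has reduced
characteristic polynomial $p^e$, where $p$ is its minimal polynomial.
Fix an involution $\sigma'$ on $A'$ of the type of $\sigma$. By lemma
\ref{symmetrize}, $x=us$ with $u,s\in\Sym(A',\sigma')$.

Let $U\subset\Sym(A',\sigma')^2$ be the open set of pairs $(u,s)$ for
which $u$ is invertible and $us$ is a separable symmetric element for
$\Int(u)\circ\sigma'$. The algebras $F[us]$ form a finite \'etale
cover of $U$, which maps to $V_e(A')$ and hence to
$V_e(M_{e+1}(A'))$. The latter has points over the same fields as
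$Y_e$. Every $L$ as above occurs as a fiber, so $[L]$ depends only on
$r$ by lemma \ref{family}.
\end{proof}

The biquadratic subfields in the next proof go back to Albert and
Rowen \cite{Row}; see \cite{BGT} for a uniform treatment.

\begin{Lem}\label{base}
If $\ind A\mid4e$, then $A_0(Y_{2e})=0$.
\end{Lem}
\begin{proof}
We may take $\deg A=4e$. A separable element $s$ gives a point of
$Y_e$ over the quartic algebra $F[s]$, so $\ind Y_{2e}\mid4$. We check
the hypothesis of lemma \ref{quadratic}. Assume that $F$ is
$2$-special and $\ind A=4e$. Then nonzero symmetric elements are
invertible. So $F[s]$ is a field, and $Y_{2e}$ has a point over a
quadratic subfield of it.

Let $K=F(\sqrt a)$ be any quadratic extension with $\ind A_K\mid2e$.
As in the previous proof, $K\cong F[x]$ for some $x\in A$ with $x^2=a$
and reduced characteristic polynomial $(t^2-a)^{2e}$. By lemma
\ref{symmetrize} we may change $\sigma$ so that $x$ is symmetric.

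There is a symmetric $w$ with $wx=-xw$ and $w^2\notin F$. It suffices
to check this over $\ov F$. There the symmetric elements are the
hermitian $4\times4$ matrices over a split composition algebra, with
$x=\sqrt a\,\diag(1,1,-1,-1)$, and we may take $w=E_{13}+E_{31}$. The
element $w^2$ commutes with $x$. It does not lie in $K$, since it
commutes with $w$. The algebra $M=K[w^2]$ consists of symmetric
elements, so it is a field of degree $4$, and $Y_e(M)\ne\emptyset$.
Conjugation by $w$ is an automorphism of $M$ of order $2$ which moves
$x$. Hence $M$ is biquadratic. Write its other quadratic subfields as
$K'=F(y)$ and $K''=F(xy)$, with $y^2\in F$.

The centralizer of $K$ has degree $2e$. Let $S$ be its $K$-space of
symmetric elements of trace zero. Then $v\mapsto v^2$ is a
nondegenerate quadratic form $S\to K$ of dimension $2e+1$. We have
$y,xy\in S$, as these elements lie outside $K$ and have squares in
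$K$. The condition $v^2\in F$ defines a smooth quadric in $\bP_F(S)$,
which has the rational points $y$ and $xy$. On the open set
$v^2\ne0$, the two eigenspaces of $v$ give an \'etale double cover
mapping to $V_{2e}(A)$. By lemma \ref{family}, $[K']=[K'']$ in
$CH_0(Y_{2e})$. Therefore $[K']+[K'']=2[K']=[M]$.

Since $\Lambda M\cong K\times K'\times K''$, we obtain
\[
[K]=[\Lambda M]-[M]\quad\text{in }CH_0(Y_{2e}).
\]
The class of $M$ in $CH_0(Y_e)$ is the unique class of degree $4$. By
proposition \ref{pairs} and lemma \ref{corr}, the right side is
independent of $K$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Y}]
Let $L$ be \'etale of dimension $r$ with $\ind A_L\mid 2e$. There is a
quadratic \'etale $L$-algebra $M$ with $\ind A_M\mid e$: over each
factor of $L$, take a separable element in the algebra of degree $2e$
in the Brauer class.

Two geometric points of $M$ lie either over the same point of $L$ or
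over different points. Accordingly $\Lambda M=L\times N$, where $N$
has rank $4$ over $\Lambda L$. Over each factor of $\Lambda L$ the
index of $A$ divides $4e$, so lemma \ref{base} applies there. Taking
norms gives
\[
[N]=2[\widetilde\Lambda L]=2(r-1)[L]=(r-1)[M]
\]
in $CH_0(Y_{2e})$. Thus $[L]=[\Lambda M]-(r-1)[M]$. By lemma \ref{Ye}
and proposition \ref{pairs}, this depends only on $r$.
\end{proof}

\section{Involution varieties}\label{inv}

In this section we prove the following theorem. The bound $2e^2$ is
$8$ in the symplectic case and $2$ in the unitary case.

\begin{Thm}\label{vanish}
Let $d\in\{e,2e\}$, and let $k\le 2e^2$ be a positive multiple of $d$
with $2k\le\deg A$. Then $A_0(V_k(A,\sigma)\times Y_d)=0$.
\end{Thm}

\subsection{Algebras of degree $8$}

\begin{Lem}\label{conics}
Let $(D,\theta)$ be symplectic of degree $8$, and let
$s\in\Sym(D,\theta)$ be separable. Let $\Sigma\subset V_4(D,\theta)$
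be the variety of isotropic ideals $P$ with $sP\subset P$. Then
$\ind\Sigma\mid2$ and $A_0(\Sigma)=0$.
\end{Lem}
\begin{proof}
Put $M=F[s]$. Over $\ov F$ write $D=\End(V)$. The space $V$ is the
orthogonal sum of the four eigenplanes of $s$, and a point of $\Sigma$
is a choice of a line in each. So $\Sigma$ is the Weil restriction of
a conic over $M$. It is admissible, and its index divides $16$. We
apply lemma \ref{quadratic}, and so assume that $F$ is $2$-special and
$\Sigma(F)=\emptyset$.

The Galois group preserves a partition of the four planes into two
pairs, with sums $V'$ and $V''$ say. Let $M'\subset M$ be the
corresponding quadratic \'etale subalgebra. Choose $m\in M^\times$ of
trace zero over $M'$, so that $M=M'[m]$ and $m^2\in M'$. The
centralizer $B$ of $M'$ in $D$ has degree $4$ over $M'$. Its
corestriction has Brauer class $2[D]=0$. Hence $B$ has a unitary
involution $\tau$ over $F$ \cite[Theorem 3.1]{KMRT}. For invertible
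$u\in\Sym(B,\tau)$ put
\[
\tau_u=\Int(u)\circ\tau,\qquad m_u=\tau_u(m),\qquad c_u=mm_u+m_um .
\]
The element $c_u$ is $\tau_u$-symmetric. It commutes with $M$, because
$m^2$ is central in $B$.

We claim that $c_u$ has the same characteristic polynomial $q_u$ on
all four planes. Work over $\ov F$. On $V'$ we have
$m=\diag(\alpha,-\alpha)$ in $2\times2$ blocks, and
$m_u=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$
runs through a conjugacy class of matrices with trace zero and nonzero
scalar square. Thus $c_u=2\alpha\diag(a_1,-a_4)$ and
$a_1a_2=-a_2a_4$. For general $u$, the block $a_2$ is invertible and
$a_1$ has distinct eigenvalues. So the polynomials on the two planes
in $V'$ agree for general $u$, and hence for all $u$. The same holds
in $V''$. Since $c_u$ is $\tau_u$-symmetric, its characteristic
polynomials on $V'$ and $V''$ agree. This proves the claim. It also
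shows that $q_u\in F[t]$, and that $q_u$ is separable on a nonempty
open set $U\subset\Sym(B,\tau)$.

For $u\in U$, a root of $q_u$ selects a line in each plane. We obtain
an \'etale double cover of $U$ with a morphism to $\Sigma$. So
$\Sigma$ has a quadratic point, and by lemma \ref{family} the class of
$F[t]/(q_u)$ is independent of $u\in U(F)$. It remains to show that
every $K=F(\sqrt a)$ with $\Sigma(K)\ne\emptyset$ arises in this way.

A general $P\in\Sigma(K)$ is complementary to its conjugate $\bar P$.
Let $g\in B$ act as $\sqrt a$ on $P$ and as $-\sqrt a$ on $\bar P$. It
commutes with $M$. By lemma \ref{symmetrize}, a general element $u$ of
the linear space $\{u\in\Sym(B,\tau)\mid u\tau(g)=gu\}$ is invertible,
and then $\tau_u(g)=g$. Both $m$ and $m_u$ preserve each eigenplane of
$g$ in $V'$ or $V''$, and have trace zero there. So $c_u$ is a scalar
on each of these planes, that is, $c_u\in M'[g]$. Being
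$\tau_u$-symmetric, it lies in $F[g]$. Over $\ov F$, varying $u$
conjugates $m_u$ independently on the two eigenplanes of $g$ in $V'$.
So the two scalars differ for general $u$. For such $u$ we have
$u\in U$ and $F[t]/(q_u)\cong F[c_u]=F[g]\cong K$.
\end{proof}

\subsection{Common isotropic ideals}

Let $d\in\{e,2e\}$ and $n=2e^2/d$. Let $(D,\theta)$ have degree $2d$
and the type of $\sigma$. For
$\bs=(s_1,\dots,s_n)\in\Sym(D,\theta)^n$ put
\[
\Sigma_\bs=\{P\in V_d(D)\mid\theta(P)s_iP=0\text{ for all }i\}.
\]

\begin{Prop}\label{common}
There is a nonempty open set $\Omega\subset\Sym(D,\theta)^n$,
consisting of tuples of invertible elements, with the following
properties.
\begin{enumerate}
\item For every field $E\supset F$ and $\bs\in\Omega(E)$, the scheme
$\Sigma_\bs$ has a zero cycle of degree $2$. If it has no rational
point, then $A_0(\Sigma_\bs)=0$.
\item Any two complementary ideals $P,P'\in V_d(D)(\ov F)$ lie on
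$\Sigma_\bs$ for some $\bs\in\Omega(\ov F)$.
\end{enumerate}
\end{Prop}
\begin{proof}
In each of three cases we give the condition which, together with
invertibility, defines $\Omega$.

\emph{Case $d=e$, $n=2e$.} Require that the $s_i$ span a nondegenerate
subspace of dimension $2e$. By \eqref{section}, $\Sigma_\bs$ is the
quadric of a nondegenerate binary form, which gives (1). For (2), the
ideals $P,P'$ span a hyperbolic plane, and we take an orthogonal basis
of its orthogonal complement.

\emph{Unitary case, $d=2$, $n=1$.} No further condition is needed, and
(2) is clear. By the equivalence $\mathsf A_3=\mathsf D_3$
\cite[\S15.D]{KMRT}, $\Sigma_\bs$ is the variety $V_1$ of an
orthogonal involution on an algebra of degree $6$. That algebra has
index at most $2$. So $\ind\Sigma_\bs\mid2$ and $A_0(\Sigma_\bs)=0$ by
\cite[Lemma 8.6 and Theorem 8.8]{Kra}.

\emph{Symplectic case, $d=4$, $n=2$.} The element $s=s_1^{-1}s_2$ is
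symmetric for the involution adjoint to $\langle s_1\rangle$. Require
it to be separable. An ideal in $V_4(D)$ which is isotropic for $s_1$
is its own orthogonal. Hence it is isotropic for $s_2$ exactly when it
is stable under $s$, and (1) is lemma \ref{conics}. For (2), write
$D=\End(W\oplus W^*)$ with $P,P'$ corresponding to $W,W^*$. Take for
$s_1$ the hyperbolic form, and take $s=\diag(b,b^t)$ with $b$
invertible and with distinct eigenvalues.
\end{proof}

\begin{proof}[Proof of theorem \ref{vanish}]
Put $X=V_k(A,\sigma)\times Y_d$. By corollary \ref{reduce} and theorem
\ref{Y}, it suffices to show that $\ind X\mid2$ and $A_0(X)=0$ when
$\ind A\mid2d$. In this case choose $(D,\theta)$ of degree $2d$ and of
the type of $\sigma$, with $D$ Brauer equivalent to $A$. Replace $Y_d$
by $V_d(D)$. We may write $A=\End_D(\cM)$, with $\sigma$ adjoint to a
hermitian form $h$ on the right $D$-module $\cM$. Points of
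$V_k(A,\sigma)$ are then totally isotropic submodules of reduced
dimension $k$.

Let $j=k/d\le n$. Given
$(w_1,\dots,w_j,s_{j+1},\dots,s_n)\in\cM^j\times\Sym(D,\theta)^{n-j}$,
apply the Gram-Schmidt process:
\[
v_i=w_i-\sum_{l<i}v_ls_l^{-1}h(v_l,w_i),\qquad s_i=h(v_i,v_i)\qquad(i\le j).
\]
Let $U$ be the open set where this is defined and $\bs\in\Omega$. The
schemes $\Sigma_\bs$ form a proper family over $U$, which maps to $X$
by
\[
P\longmapsto(v_1P\oplus\dots\oplus v_jP,\ P).
\]

Let $(W,P)$ and $(W',P')$ be geometric points of $X$ in general
position, so that $W\oplus W'$ is nonsingular and $P,P'$ are
complementary. Let $\Pi$ be the linear subspace of the parameter space
given by the conditions that $w_iP\subset W$ and $w_iP'\subset W'$ for
$i\le j$, and that $P,P'$ are isotropic for $s_{j+1},\dots,s_n$. We
claim that $\Pi$ meets $U$, and that $P,P'\in\Sigma_\bs$ at every
point of $\Pi\cap U$.

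Choose $\bs$ as in proposition \ref{common}(2). The form
$\langle s_1,\dots,s_j\rangle$ on $D^j$ is hyperbolic, with
complementary totally isotropic submodules $P^j$ and $P'^j$ of reduced
dimension $k$. So there is an isometry $D^j\to W\oplus W'$ taking
these to $W$ and $W'$. The images of the basis vectors, together with
$s_{j+1},\dots,s_n$, give a point of $\Pi\cap U$.

Next take any point of $\Pi\cap U$, and suppose by induction that
$v_lP\subset W$ for $l<i$. Then $P$ is its own orthogonal for
$\langle s_l\rangle$. Since $\theta(P)h(v_l,w_i)P=0$, we get
$s_l^{-1}h(v_l,w_i)P\subset P$, and hence $v_iP\subset W$. Thus
$P\in\Sigma_\bs$, and likewise $P'\in\Sigma_\bs$. This proves the
claim.

In particular $U\ne\emptyset$. Lemma \ref{family} gives a class
$\zeta\in CH_0(X)$ of degree $2$ which comes from $\Sigma_\bs$ for
every point of $U(F)$. So $\ind X\mid2$. Suppose that $X(F)=\emptyset$
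and that $K/F$ is quadratic with $X(K)\ne\emptyset$. Take for $(W,P)$
a general $K$-point and for $(W',P')$ its conjugate. Then $\Pi$ is
defined over $F$, so $\Pi\cap U$ has a rational point. The
corresponding $\Sigma_\bs$ has a $K$-point and no $F$-point. By
proposition \ref{common}(1) it has only one class of degree $2$, and
so $[K]=\zeta$. The same argument applies over every extension of $F$,
and lemma \ref{quadratic} completes the proof.
\end{proof}

\section{Varieties with nontrivial zero cycles}\label{examples}

\subsection{Generic twists}

Let $H$ be an elementary abelian $2$-group acting on a projective
variety $X$ over a field $F_0\supset\bC$. Let $H$ act on
$E=F_0(x_1,\dots,x_N)$ by scaling the variables through a basis of its
character group. Put $F=E^H$ and $X'=X_E/H$. Thus $X'$ is a twisted
form of $X_F$. A zero cycle $z$ on the fixed locus $X^H$ defines a
zero cycle $z'$ on $X'$, of the same degree, whose pullback to $X_E$
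is $z_E$.

\begin{Def}
An \emph{$H$-relation} on $X$ is a cycle $\phi_*\dv f$, where $C$ is a
smooth projective curve with an action of $H$ which is transitive on
its connected components, $\phi:C\to X$ is equivariant, and $f$ is a
nonzero rational function on $C$ which is an eigenvector for $H$.
\end{Def}

Divisors of eigenfunctions play a similar role in Brion's presentation
of equivariant Chow groups \cite{Bri}.

\begin{Lem}\label{specialize}
If $z'=0$ in $CH_0(X')$, then $z$ is a sum of $H$-relations.
\end{Lem}
\begin{proof}
Let $E_i=F_0(x_1,\dots,x_i)$. Define $H$-relations on $X_{E_i}$ as
above, with $H$ acting semilinearly and with eigenvalues $\pm1$.
Pulling back a rational equivalence from $X'$ shows that $z_{E_N}$ is
a sum of $H$-relations. It suffices to prove that specialization at
$x=x_i=0$ takes an $H$-relation over $E_i$ to a sum of $H$-relations
over $E_{i-1}$.

Let $R=E_{i-1}[x]_{(x)}$. The curve $C$ has a normal projective model
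$S$ over $R$, with an action of $H$ and an equivariant map to $X_R$.
To obtain it, take any projective model, and normalize the closure of
$C$ in the product of $X_R$ with the $H$-conjugates of that model. The
divisors of the tame symbols of $\{f,x\}$ along all curves in $S$ add
up to zero \cite[\S3]{Rost}. Separating horizontal and vertical
curves, we find that the specialization of $\dv f$ is
\[
\sum_{\Delta}\dv\Big(\big(f^{v_\Delta(x)}x^{-v_\Delta(f)}\big)\big|_\Delta\Big),
\]
where $\Delta$ runs over the components of the special fiber. The
exponents are constant on each $H$-orbit of components, and $f$ and
$x$ are eigenvectors. After normalization, each orbit therefore
contributes an $H$-relation.
\end{proof}

\begin{Rem}\label{tangent}
Suppose the curve $C$ of an $H$-relation over $F_0$ has an $H$-fixed
geometric point. Then $C$ is connected. The kernel $H'$ of the action
on the tangent line at that point has index at most $2$ and acts
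trivially on $C$. So $\phi(C)$ lies in one connected component of
$X^{H'}$.
\end{Rem}

\subsection{Isotropic ideals of large dimension}

\begin{Thm}\label{large}
Fix the symplectic or the unitary type, and let $k=ej$ with
$j\ge2e+1$. There are an algebra with involution $(A,\sigma)$ of that
type, of degree $4k$ and index $2e$, and two quadratic points of
$V_k(A,\sigma)$ which are not rationally equivalent. Over the residue
field of either point, the index of $A$ divides $e$.
\end{Thm}

Let $F_1=\bC((a_1))((a_2))((a_3))((a_4))$ and $m=2e+2$. In the
symplectic case let $D=(a_1,a_2)\otimes(a_3,a_4)$, with any symplectic
involution $\theta$. In the unitary case let
$D=(a_1,a_2)\otimes F_1(\sqrt{a_3})$, with $\theta$ the product of
the two conjugations. The form $\nu$ is similar to
\[
\langle a_1,a_2,a_1a_2,a_3,a_4,a_3a_4\rangle
\quad\text{or}\quad
\langle 1,a_1a_3,a_2a_3,a_1a_2a_3\rangle
\]
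respectively. So $\Sym(D,\theta)$ has an orthogonal basis
$b_1,\dots,b_m$ such that the square classes $\nu(b_l)\nu(b_{l'})$,
for $l<l'$, are nontrivial and pairwise distinct.

The product $Q(b_1)\times\dots\times Q(b_{m-1})$ has index divisible
by $4$. Indeed, an extension of $F_1$ of degree not divisible by $4$
kills at most one nontrivial square class. So at most one pair
$\nu(b_l),\nu(b_{l'})$, with $l<l'$, becomes equal modulo squares. The
extension is again an iterated Laurent series field over $\bC$. By
Springer's theorem, a diagonal form over it whose entries have
distinct square classes is anisotropic. Hence $Q(b_l)$ has no point
there. (If no pair becomes equal, any $l$ will do.)

Let $I,I'$ be disjoint sets with $j$ elements each. Take independent
generic elements
\[
s_i\in\operatorname{span}(b_1,\dots,b_{m-2})\ \ (i\in I),\qquad
s_i\in\operatorname{span}(b_2,\dots,b_{m-1})\ \ (i\in I').
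\]
Let $F_0$ be a $2$-special closure of the field generated over $F_1$
by their coordinates. Over $F_0$ the form $\nu$ is still anisotropic,
so $D$ is a division algebra. For $J\subset I\cup I'$ with $|J|=j$,
put $Q_J=\prod_{i\in J}Q(s_i)$.

The varieties $Q_I$ and $Q_{I'}$ have quadratic points, given by the
zeros of $\nu$ on the lines through $b_{m-1},b_m$ and through
$b_1,b_m$. Any other $J$ meets both $I$ and $I'$ and has at least
$m-1$ elements. So we can specialize the $s_i$, for $i\in J$, to a
list containing each of $b_1,\dots,b_{m-1}$. Zero cycles specialize,
and therefore
\begin{equation}\label{four}
4\mid\ind Q_J\qquad\text{for }J\ne I,I'.
\end{equation}

Let $X$ be the variety of totally isotropic submodules of reduced
dimension $k$ for the form $\langle s_i\rangle_{i\in I\cup I'}$ on
$D^{2j}$. The group $H=\{\pm1\}^{I\cup I'}$ acts on $X$ by changing
the signs of coordinates, and each $Q_J$ lies in $X^H$.

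\begin{Lem}\label{orbits}
An $H$-orbit $O$ of closed points of $X$ of total degree at most $2$
is a single quadratic point of $X^H$. If $O$ and $Q_I$ lie in the same
connected component of $X^{H'}$, for some $H'\subset H$ of index at
most $2$, then $O\subset Q_I$.
\end{Lem}
\begin{proof}
For a subgroup $H'$ of index at most $2$, the eigenspaces of $H'$ in
$D^{2j}$ are coordinate lines, apart from at most one coordinate
plane.

Suppose that $O$ is a rational point, or that $H$ interchanges its two
geometric points. Let $H'$ be the kernel of the action on these
points. The Galois group acts on them through $H/H'$. Lift this action
to a homomorphism into $H$ and twist by it. We obtain a form
$\langle u_is_i\rangle$, with $u_i\in F_0^\times$, having an
$H'$-stable totally isotropic subspace of dimension $j/2>1$ over $D$.
This subspace is the sum of its intersections with the eigenspaces.
That is impossible, because the coordinate lines are anisotropic and a
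plane has Witt index at most $1$.

So $O$ is a quadratic point of $X^H$, with residue field $K$ say. It
corresponds to a submodule $\bigoplus W_i$, where $W_i\subset D_K$ is
an ideal isotropic for $s_i$. Now let $H'$ be as in the statement.
Since $j\ge3$, there is an $i_0\in I$ whose coordinate line is a full
eigenspace of $H'$. The dimensions of intersections with eigenspaces
are locally constant on $X^{H'}$. So $W_{i_0}$ has reduced dimension
$e$ in each simple factor of $D_K$.

In the unitary case this excludes $K\cong Z$, since $D_Z$ is a product
of two quaternion division algebras. Hence in both cases $D_K$ is
simple of index divisible by $e$, and every $W_i$ has reduced
dimension $0$ or $e$. Thus $O\subset Q_J$ for some $J$ containing
$i_0$, and $J=I$ by \eqref{four}.
\end{proof}

\begin{proof}[Proof of theorem \ref{large}]
For a zero cycle $z$ on $X$, let $\iota(z)\in\mathbb Z/4$ be the
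degree of the part of $z$ supported on $Q_I$. We show that $\iota$
vanishes on an $H$-relation $\phi_*\dv f$.

The divisor $\dv f$ is a combination of $H$-orbits of closed points of
$C$. The degree of each orbit is a power of $2$, and those of degree
at least $4$ do not contribute to $\iota$. By lemma \ref{orbits}, the
others are quadratic points of $C^H$. If none of them maps to $Q_I$,
then $\iota$ vanishes. If one does, then all do, by remark
\ref{tangent} and lemma \ref{orbits}. In that case
$\iota(\phi_*\dv f)=\deg\dv f=0$.

Let $z_1\in Q_I$ and $z_2\in Q_{I'}$ be quadratic points. Then
$\iota(z_1-z_2)=2$, so $z_1'\ne z_2'$ in $CH_0(X')$ by lemma
\ref{specialize}. Finally, $X'=V_k(A,\sigma)$, where $A=M_{2j}(D_F)$
and $\sigma$ is adjoint to $\langle x_i^2s_i\rangle$. Over the residue
fields of $z_1'$ and $z_2'$, the variety $V_e(D)$ has a point.
\end{proof}

\subsection{Algebras of exponent $2$}

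\begin{Thm}\label{eight}
For $k=2^n$ with $n\ge3$, there is a division algebra $A$ of degree
$2k$ and exponent $2$ such that $A_0(V_k(A))\ne0$.
\end{Thm}

Let $G=\bF_2^{n+1}$ and $H=\Hom(G,\bF_2)$. Put $T=\bG_m^G/\mu_2$ and
$\cN=T\rtimes G\subset GL_{2k}/\mu_2$, where $G$ permutes the
coordinates by translation. We embed $H$ in $T$ by
$\tau\mapsto((-1)^{\tau(x)})_{x\in G}$. A translation changes this
matrix only by a sign, so $H$ is central in $\cN$.

Take a generic $\cN$-torsor, over the field $F_0$ of invariant
rational functions on a generically free complex representation of
$\cN$. Let $X$ be the corresponding twist of $Gr(k,\bC^G)$. The group
$H$ acts on $X$. The variety $X'$ is again a twist of the Grassmannian
by an $\cN$-torsor. So $X'=V_k(A)$, with $A$ of degree $2k$ and
exponent dividing $2$.

For $0\ne\chi\in H$, let $y_\chi\in Gr(k,\bC^G)$ be the coordinate
subspace indexed by $\ker\chi$. Its $\cN$-orbit has two elements and
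gives a quadratic point $z_\chi$ of $X^H$. We will show that the
classes $z'_\chi\in CH_0(X')$ are pairwise distinct.

For $0\ne g\in G$, let
\[
\bY_g=\prod_{\{x,x+g\}}\bP(\bC^{\{x,x+g\}})\cong(\bP^1)^k .
\]
This is an $\cN$-stable component of the fixed locus of
$g^\perp\subset H$ in the Grassmannian. It contains $y_\chi$ exactly
when $\chi(g)=1$.

We use equivariant Chow groups \cite{EG}. Let
$\beta\in CH^i_\cN(\bY_g)$ and $\chi(g)=1$. The restriction of $\beta$
to $CH^i_T(y_\chi)$ is a polynomial in the characters of $T$. Let
$\beta_\chi\in\bF_2[\xi_x: x\in G]$ be its reduction, written in the
coordinate characters $\xi_x$ of $\bG_m^G$. Regard $H$ as a subspace
of $\bF_2^G$, and write $CH^*_{\mu_2}(\mathrm{pt})/2=\bF_2[u]$. If
$\mu_2$ acts through $\tau\in H$, then $\beta$ restricts at $y_\chi$
to $\beta_\chi(\tau)u^i$.

The next proof uses a Taylor expansion argument familiar from modular
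invariant theory; compare \cite{EK}.

\begin{Lem}\label{affine}
Let $i<k$, and fix $a\in H$ with $a(g)=1$. Then
$\chi\mapsto\beta_\chi(a)$ is an affine function on
$\{\chi\in H\mid\chi(g)=1\}$.
\end{Lem}
\begin{proof}
We may assume $i>0$. The polynomial $b=\beta_\chi$ is invariant under
$\Gamma=\ker\chi$, which has order $k$ and permutes the variables
freely. It is also invariant under translation along the vector
$\mathbf 1=(1,\dots,1)$, because characters of $T$ have even
coefficient sum.

Suppose a vector is fixed by a subgroup $\Gamma'\subset\Gamma$. Then a
homogeneous $\Gamma'$-invariant polynomial vanishes at that vector
unless its degree is divisible by $|\Gamma'|$. Indeed, in other
degrees every orbit of monomials has even length. Applied to $\chi$
and $\Gamma$, this gives $b(\chi)=0$.

Let $v\in H\otimes\ov\bF_2$. The group $\Gamma$ fixes $v$ modulo
$\mathbf 1$, so $\xi\mapsto b(v+\xi)$ is $\Gamma$-invariant, and so
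are its homogeneous parts. Each $\tau\in H$ is fixed by a subgroup of
$\Gamma$ of order $k/2$. Hence $b(v+t\tau)$ is a polynomial in
$t^{k/2}$. Letting $\tau$ run through a basis of $H$, we see that the
restriction of $b$ to $H\otimes\ov\bF_2$ is a polynomial in the
$(k/2)$-th powers of the coordinates. It is homogeneous of degree $i$,
with $0<i<k$. So it is the $(k/2)$-th power of a linear form, possibly
zero. In particular $b$ is additive on $H$.

An element $\tau\in g^\perp$ acts trivially on the connected variety
$\bY_g$. So $\ell(\tau)=\beta_\chi(\tau)$ is independent of $\chi$,
and $\ell$ is linear on $g^\perp$. We conclude that
\[
\beta_\chi(a)=\beta_\chi(a+\chi)+\beta_\chi(\chi)=\ell(a+\chi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{eight}]
For a zero cycle $z$ on $X$, let $m_\chi\in\bF_2$ be the multiplicity
of $z_\chi$ modulo $2$, and put
$\iota(z)=\sum_{\chi\ne0}m_\chi\chi\in H$. We show that $\iota(z)=0$
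for an $H$-relation $z=\phi_*\dv f$. Trivializing the torsor over
$\ov F_0$, we regard $y_\chi$ as a geometric point of $z_\chi$.

We may assume that $m_\psi\ne0$ for some $\psi$. Then $\phi$ is not
constant. Since $\dv f$ is $H$-invariant, $C$ has an $H$-fixed
geometric point over $y_\psi$. By remark \ref{tangent}, $\phi(C)$ lies
in a component of the fixed locus of $g^\perp$ for some $g\in G$. If
$\psi(g)=0$, then $y_\psi$ is isolated in that locus. So $\psi(g)=1$,
and $\phi(C)$ lies in the twist $Y$ of $\bY_g$. In particular
$m_\chi=0$ unless $\chi(g)=1$.

Choose $a\in H$ with $a(g)=1$, and let
$\mu=\langle a\rangle\cong\mu_2$. Put
$c=\phi_*[C]\in CH^{k-1}_\mu(Y)$. Since $f$ is an eigenvector,
$z=\varepsilon uc$ in $CH^k_\mu(Y)$, with $\varepsilon\in\{0,1\}$. The
element $a$ acts as $-1$ on the tangent space of $\bY_g$ at $y_\chi$.
Restricting to this point, the self-intersection formula gives
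\begin{equation}\label{local}
m_\chi u^k=\varepsilon u\cdot c|_{y_\chi}\quad\text{in }\bF_2[u].
\end{equation}

As the torsor is generic, homotopy invariance and localization show
that $CH_{\cN\times\mu}(\bY_g)\to CH_\mu(Y)$ is surjective. Over
$\ov F_0$ this map becomes restriction to the subgroup $1\times\mu$.
Since $a$ is central, $\cN\times\mu$ is the direct product of $\cN$
and $\langle(a,a)\rangle$, and the latter group acts trivially on
$\bY_g$. Thus $CH_{\cN\times\mu}(\bY_g)=CH_\cN(\bY_g)[u]/(2u)$. So $c$
lifts to $\sum_{i<k}u^{k-1-i}\beta_i$ with
$\beta_i\in CH^i_\cN(\bY_g)$, and \eqref{local} becomes
\[
m_\chi=\varepsilon\sum_{i<k}(\beta_i)_\chi(a).
\]

By lemma \ref{affine}, $m_\chi$ is an affine function on
$\{\chi\mid\chi(g)=1\}\cong\bF_2^n$. Each coordinate of $\iota(z)$ is
therefore the sum over $\bF_2^n$ of a polynomial function of degree at
most $2$. Such a sum vanishes, since $n\ge3$.

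Now $\iota(z_\chi-z_{\chi'})=\chi+\chi'$. By lemma \ref{specialize},
the classes $z'_\chi$ are pairwise distinct, so $A_0(V_k(A))\ne0$. In
particular $V_k(A)$ has no rational point, and so $A$ is a division
algebra.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

By lemma \ref{lift} we may continue to work in characteristic $0$,
except in the orthogonal case, where we quote known results.

\begin{proof}[Proof of theorem \ref{mainSB}]
The flag variety has a point over $E$ exactly when $\ind A_E$ divides
$d=\gcd(k_1,\dots,k_r,\ind A)$. We may assume that $F$ is $p$-special
for some prime $p$. If $p$ is odd or $d=1$, the condition says that
$A_E$ is split, and Panin's theorem applies. Otherwise $A$ has
exponent dividing $2$ and $d\in\{2,4\}$. Then $M_2(A)$ has a
symplectic involution, and theorem \ref{Y} applies. The last assertion
is theorem \ref{eight}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
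Let $X=V_{k_1,\dots,k_r}(A,\sigma)$, and let $d$ be as in
\eqref{flag}.

Suppose $\sigma$ is symplectic, so that $\ind A$ is a power of $2$. If
$d=1$, and in particular if some $k_i$ is odd, then $X$ has points
exactly over the splitting fields of $A$. So $A_0(X)=0$ by Panin's
theorem. If $k_r\le8$ and $d\in\{2,4\}$, then $A_0(X)=0$ by
\eqref{flag} and theorem \ref{vanish}. This covers all the types
listed in (1), and also $V_8$ when $\ind A\le4$. If $\sigma$ is
unitary and $k_r\le2$, then $d\in\{1,2\}$ and theorem \ref{vanish}
applies again.

Conversely, suppose that the type is unitary and $k_r\ge3$, or that it
is symplectic, all the $k_i$ are even and $k_r\ge10$. Apply theorem
\ref{large} with $k=k_r$. Over the residue fields of the two points
the index divides every $k_i$. So both points lift to quadratic points
of $X$, and these are not rationally equivalent.

The only remaining symplectic type is $V_8$. Take $A$ from theorem
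\ref{eight} with $k=8$, and let $\sigma$ be a hyperbolic symplectic
involution on $M_2(A)$. Then $V_8(M_2(A),\sigma)$ has points over the
same fields as $V_8(A)$, so its group $A_0$ is nonzero.

In the orthogonal case, $A_0(V_1(A,\sigma))=0$ by
\cite[Theorem 8.8]{Kra}. Vishik's example \cite[Proposition 1.1]{Kra}
is a $7$-dimensional quadratic form $q$ whose variety of totally
isotropic planes has $A_0\ne0$. For $k_r\ge2$, add $k_r-2$ hyperbolic
planes to $q$. The variety of isotropic flags of type
$(k_1,\dots,k_r)$ for the new form has points over the same fields as
Vishik's variety. The two are therefore stably birational and have the
same group $A_0$.
\end{proof}

\end{document}
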